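# Learning by Doing with Noisy Outcomes: The Optimality and the Speed of Lean Experimentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online lender learns what a borrower can afford by lending to her, and a default ends the relationship. Should the lender raise the stakes gradually, or settle the question with one grand experiment? Existing answers assume that income never fluctuates, and the problem with income shocks has been regarded as intractable. We determine the structure of its optimal policies. With an exogenous interest rate and regular noise, optimal loans never decrease, whatever the prior, provided that larger full-information loans are also safer. This holds for all regular multiplicative shocks. For regular additive shocks, gradualism is optimal for every prior if and only if the full-information loan is nondecreasing in income. Arbitrarily small shocks also remove the lending ceiling of the noiseless model. Under an atomless prior, contracts converge to the full-information contract of the highest type, and with endogenous rates a grand experiment is never optimal. Finally, we derive the exact rate at which the lender moves past the noiseless ceiling when shocks are small, allowing for serial dependence.

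## 1. Introduction and Literature Review

A lender who knows little about a new customer learns by lending. Each repaid loan is evidence about what she can afford, while a default costs the principal and ends the relationship. A platform that raises the advertising load of a user who may quit faces the same trade-off. So does a regulator who raises a harvest quota that may collapse a stock.

Mendelson and Zhu (2024) study this problem for a borrower whose income is unknown but constant. They contrast *lean experimentation* (LE), a sequence of small increases, with a *grand experiment* (GE), a single test followed by a constant contract. With an exogenous interest rate they find that LE is optimal and that repayment amounts rise to a ceiling $\bar x$ below the highest income. With endogenous rates they report that GE is optimal under constant or increasing demand elasticity. Schmit and Johari (2018) study the version in which no principal is at risk, and find that a constant action is optimal.

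These results rely on the fact that one repayment proves the same amount can be repaid forever. Once income fluctuates, the lender's belief depends on every past loan. Both papers call this problem intractable and prove that small shocks change its value only a little. Schmit and Johari also remark, without a formal statement, that the optimal policy is increasing. To our knowledge, its structure has remained open.

We obtain three main results.

1. **Gradualism (Theorems 1 and 2).** When the size of the experiment is the only decision, a condition on the full-information problem makes every optimal policy nondecreasing under every prior. Types may be multidimensional, and rewards and losses may be nonlinear. For additive shocks the condition is also necessary. This proves the remark of Schmit and Johari under a sharp hypothesis and shows that it is false without one.
2. **No ceiling (Theorem 3).** Under either interest rate regime, shocks of any size take the lender to the full-information contract of the highest type.
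3. **The speed of learning (Theorem 4).** With shocks of scale $\sigma$, the lender needs $(1+o(1))\,\sigma^{-1}\int_{\bar x}^{x}dy/c(y)$ periods to reach an amount $x>\bar x$, where the speed $c$ is explicit.

Our work relates to the literature on learning an unknown threshold. Rob (1991) obtains gradual expansion, and Aghion et al. (1991) ask when optimal learning is incomplete. Diekert (2017) obtains one-shot experimentation under the threat of a regime shift, and Liski and Salanié (2026) let the catastrophe occur with a delay. In our model the threshold is instead perturbed in every period.

Noisy models with absorbing failure also arise in recommender systems. Ben-Porat et al. (2022) characterize the optimal policy for two types and two actions. Keinan and Ben-Porat (2025) show that, with finitely many types and actions, beliefs generically concentrate and the action is eventually constant. Theorem 3(a) is a continuous counterpart of their concentration result. General monotonicity theorems for partially observed decision processes, such as those of Lovejoy (1987), require likelihood-ratio orderings that Theorem 1 does not. Watson (1999) and Dasgupta and Mookherjee (2023) derive growing stakes from incentives, whereas our borrower is not strategic.

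We borrow four tools:

- the adjacent interchange argument of scheduling (Smith 1956);
- the study of limit beliefs (Easley and Kiefer 1988);
- comparison with smooth test functions (Barles and Souganidis 1991);
- records in a sequence with a linear trend (Ballerini and Resnick 1985).

Section 2 presents the model. Sections 3 and 4 treat exogenous and endogenous interest rates. Section 5 derives the speed of learning, and Section 6 concludes. All proofs are in the E-Companion.

## 2. Modeling Approach

The borrower has a fixed, unobserved type $\theta$, drawn from a known prior $F$ on a compact metric space $\Theta$. In period $t=0,1,\dots$ the lender offers a contract $(y_t,d_t)$. It advances $d_ty_t$ and asks for the *amount* $y_t\in[0,\bar y]$ at the end of the period. A higher $d_t$ thus means a lower interest rate.

The borrower accepts with probability $s(d_t)$ and otherwise leaves. If she accepts, she repays with probability $p(y_t,\theta)$, independently across periods given $\theta$. A default ends the relationship. The lender's discount factor is $\rho\in(0,1)$.

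Only one history leads to further decisions, so a policy is a sequence of contracts. Its expected profit is

$$
\Pi=\sum_{t\ge0}\rho^t\Big(\prod_{i\le t}s(d_i)\Big)\,y_t\,(\rho P_t-d_tP_{t-1}),\qquad P_t=\int\prod_{i\le t}p(y_i,\theta)\,dF,\quad P_{-1}=1. \tag{1}
$$

We assume that $p$ is jointly continuous, nonincreasing in $y$, and Lipschitz in $y$ uniformly in $\theta$. Then $\Pi$ is jointly continuous in the policy and the prior. Optimal policies therefore exist, and limits of optimal policies are optimal for the limiting prior.

**Interest rates.** With an *exogenous* rate, $d_t=d$. We absorb $s(d)$ into $\rho$ and $d$, so that $s=1$ and $0\le d<\rho$.

With an *endogenous* rate, $d_t\in[0,\bar d]$, where $\rho\le\bar d\le1$. The function $s\le 1$ is continuous, concave, strictly increasing and twice continuously differentiable for $d>0$, with $s(0)=0$. Its elasticity is $\xi(d)=ds'(d)/s(d)$.

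In either regime let $\varphi(z)=\max_d s(d)(z-d)$, the maximum being over feasible rates. For $z>0$ the maximizer $\hat d(z)$ is unique and nondecreasing. At an interior endogenous rate,

$$
z=\hat d+\frac{s(\hat d)}{s'(\hat d)},\qquad \frac{z\varphi'(z)}{\varphi(z)}=\frac{z}{z-\hat d}=1+\xi(\hat d). \tag{2}
$$

**Shock models.** In the two leading examples $\Theta=[l,u]$, and the borrower repays when her current income covers $y_t$. Income is $\theta+w_t$ (*additive shocks*) or $\theta w_t$ with $l>0$ and $w_t\ge 0$ (*multiplicative shocks*). The $w_t$ are i.i.d., with a bounded density that is positive on the interior of an interval and zero outside that interval. In both models $p$ is nondecreasing in $\theta$, and

$$
\theta<\theta'\ \Longrightarrow\ p(y,\theta)<p(y,\theta'),\quad\text{unless both equal 0 or both equal 1.} \tag{3}
$$

A period is *reached* if the relationship lasts until then with positive probability. We write $F_t$ for the posterior at the start of period $t$, $V_t$ for the expected continuation profit, and $\bar p_t=\int p(y_t,\theta)\,dF_t$. A *full-information contract* for type $\theta$ is one that maximizes the value of offering it forever,

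$$
R(y,d,\theta)=\frac{s(d)\,y\,(\rho p(y,\theta)-d)}{1-\rho s(d)p(y,\theta)}.
$$

**Lemma 1.** *In a shock model with positive optimal profit, every optimal policy reaches every period. Moreover, $V_t$ is nondecreasing and $\inf_t\bar p_t>0$.*

## 3. Exogenous Interest Rate: Model and Results

We first allow more general payoffs. An experiment of size $y$ earns $r(y)$ if it succeeds and loses $\ell(y)$ if it fails. Its expected payoff is

$$
\pi(y,\theta)=r(y)p(y,\theta)-\ell(y)(1-p(y,\theta)).
$$

Both functions are continuously differentiable and vanish at zero. The reward $r$ is concave with $r'>0$, and the loss $\ell$ is convex and nondecreasing. Lending is the case $r(y)=(\rho-d)y$, $\ell(y)=dy$. Schmit and Johari take $\ell=0$.

A constant policy is worth $R(y,\theta)=\pi/(1-\rho p)$ against type $\theta$. Let $y^*(\theta)$ be its smallest maximizer.

**Assumption 1 (regular noise).** *For each $\theta$, the function $1/p(\cdot,\theta)$ is convex where $p>0$ and strictly convex where $0<p<1$.*

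In a shock model this is a strict form of the regularity condition of Myerson (1981). It holds for every shock distribution with a nondecreasing hazard rate, including the normal, logistic, uniform and exponential distributions. It also holds for Pareto shocks with index above one. It places no restriction on the prior.

**Assumption 2 (larger is safer).** *If $y^*(\theta)<y^*(\theta')$, then $p(y^*(\theta),\theta)\le p(y^*(\theta'),\theta')$.*

In words, a fully informed lender does not accept a higher default probability from the customers to whom it lends more.

### 3.1 Structure of the Optimal Policy

Where $p>0$, define

$$
q=1/p,\qquad k=q-\rho,\qquad A=\pi/p=r-\ell\,(q-1),
$$

so that $R=A/k$. Primes denote right derivatives in $y$. The slope of $R$ is $M/k^2$, where

$$
M=A'k-Aq'=\big(r'-\ell'(q-1)\big)k-q'\big(r+(1-\rho)\ell\big). \tag{4}
$$

We often suppress $\theta$, and we use subscripts for evaluation at the amounts $a$ and $b$. Offering $a$ and then $b$, rather than $b$ and then $a$, leaves the later survival probability unchanged. Against type $\theta$ it changes the payoff by

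$$
C=\pi_a(1-\rho p_b)-\pi_b(1-\rho p_a)=(1-\rho p_a)(1-\rho p_b)(R_a-R_b).
$$

**Lemma 2.** *Under Assumption 1, let $a>b$. If $p_a=0$, then $C\le0$. If $p_a>0$, then $C\le(a-b)\,p_ap_b\,M(b)$, strictly when $M(b)\le0$.*

**Lemma 3.** *Under Assumption 1, $R$ is strictly increasing on $[0,y^*]$. It is nonincreasing on $[y^*,\bar y]$, and strictly decreasing there while $p>0$. For $y<\bar y$ with $p>0$, we have $M(y)>0$ if and only if $y<y^*$.*

The next lemma is the key step. If a policy starts at $b$ and is worth $v$ against type $\theta$, the marginal value of raising its first amount is $p_b(A'-q'v)$. The lemma bounds this by the full-information slope, using one constant for all types and all continuations that stay at or above $b$.

**Lemma 4.** *Under Assumptions 1 and 2, fix $b<\bar y$ and let*

$$
\bar k=\inf\{k(b,\theta):\ y^*(\theta)\le b,\ p(b,\theta)>0\},\qquad\inf\emptyset=\infty.
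$$

*For every $\theta$ with $p(b,\theta)>0$ and every $v\le\max_{y\ge b}R(y,\theta)$,*

$$
A'(b,\theta)-q'(b,\theta)\,v\ \ge\ M(b,\theta)/\bar k. \tag{5}
$$

*The left side is strictly positive if $y^*(\theta)>b$.*

**Theorem 1 (Gradualism).** *Under Assumptions 1 and 2, the following hold for every prior and every optimal policy.*

*(a) $y_t\le y_{t+1}$ whenever period $t+1$ is reached.*

*(b) Suppose that period $t+1$ is reached, that $y_t=y_{t+1}=b\in(0,\bar y)$, and that $p(\cdot,\theta)$ is differentiable at $b$ for $F$-almost every $\theta$. Then $y^*(\theta)=b$ for $F_{t+1}$-almost every $\theta$.*

Thus the lender never retreats. Away from kinks and the ends of the action range, it pauses only when all surviving types call for the same loan.

To see why, suppose that the policy steps down from $a$ to its lowest future amount $b$. The lender does not wish to raise $b$, so Lemma 4 makes a weighted average of $M(b)$ nonpositive. It does not wish to interchange $a$ and $b$, so Lemma 2 makes the *same* average positive. The high-dimensional belief enters only through the weights, and we never need to compute it.

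### 3.2 Implications

**Theorem 2.** *Consider lending at an exogenous rate in a shock model that satisfies Assumption 1.*

*(a) With multiplicative shocks, Assumption 2 always holds. Every optimal policy is therefore nondecreasing, whatever the prior.*

*(b) With additive shocks, the following are equivalent:*

- *(i) $y^*$ is nondecreasing on $\Theta$;*
- *(ii) for every prior, every optimal policy is nondecreasing over the periods it reaches;*
- *(iii) for every two-point prior, some optimal policy is nondecreasing over the periods it reaches.*

Condition (i) concerns a one-variable problem without learning. For lending,

$$
M=(\rho-dq)\,k-\rho(1-d)\,y\,q'. \tag{6}
$$

If $k$ is log-convex in $y-\theta$, then $M/k$ is nondecreasing in $\theta$, and (i) follows. This covers logistic shocks, for which $q=1+e^{(y-\theta)/\sigma}$, and Gumbel shocks, for which $q=\exp(e^{(y-\theta)/\sigma})$.

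Condition (i) can also fail. Take shocks uniform on $[-1,1]$, with $\rho=0.99$, $0\le d\le0.6$ and $\bar y\ge1$. Type $1.1$ repays $0.1$ with certainty, and

$$
M(0.1,1.1)=0.01(0.99-d)-0.0495(1-d)<0.
$$

Hence $y^*(1.1)=0.1$. For type $1$, the value of $p^2M$ at $y=0.1$ exceeds $0.006-0.01d\ge0$, so $y^*(1)>0.1$. The richer borrower gets the smaller loan because the lender has more to lose from her default. By Theorem 2, there is a prior on these two types under which every optimal policy retreats. The case $d=0$ is a counterexample to the unqualified remark of Schmit and Johari.

## 4. Endogenous Interest Rate

### 4.1 Optimal Dynamic Policy

We next identify where experimentation leads. The result covers both interest rate regimes. It needs neither assumption of Section 3, nor any condition on the demand elasticity.

**Theorem 3 (No ceiling).** *Consider a shock model in which $F$ is atomless, $u$ is the top of its support, $p(\bar y,u)<1$, and the optimal profit is positive. Every optimal policy has the following properties.*

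*(a) $F_t$ converges weakly to the point mass at $u$. Every limit point of $(y_t,d_t)$ is a full-information contract for type $u$.*

*(b) Each type $\theta<u$ has $\prod_{t\ge0}p(y_t,\theta)=0$.*

*(c) With endogenous rates, the contracts are not eventually constant. In particular, GE is not optimal.*

Without shocks, the smallest increase in the amount causes a first-order number of immediate defaults. This cost sustains the ceiling. With shocks, holding the amount fixed gradually removes the borrowers for whom it is risky. A small increase then becomes cheap, and the lender moves on.

### 4.2 Implications

The difference from the noiseless model is large. With a uniform prior on $[0,1]$, $\rho=0.95$ and $d=0.833$, the ceiling of Mendelson and Zhu is about $0.42$, and borrowers above it never default. With additive shocks in $[-\epsilon,\epsilon]$, Theorem 3 gives $\liminf_t y_t\ge1-\epsilon$, however small $\epsilon$ is. This is because any lower amount is riskless for the top type and can profitably be raised. No segment of permanently creditworthy borrowers remains.

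Now take regular multiplicative shocks, an exogenous rate, an atomless prior and $y^*(u)<\bar y$. Theorems 1–3 then show that the amounts increase strictly, forever, to $y^*(u)$.

A second decision variable can overturn monotonicity.

**Proposition 1 (Stress tests).** *Let the rate be endogenous with strictly increasing elasticity. Let shocks be multiplicative, with bounded support and a continuous density, and let $\bar y$ be large. There is a two-point prior under which every optimal policy has $y_0>y_t$ for all $t\ge1$.*

The lender tests an amount larger than any it will ask for again, and charges a high interest rate for the test. By Theorem 2(a), this cannot happen with regular multiplicative shocks when the rate is exogenous.

## 5. Small Income Shocks and the Speed of Learning

Profits are continuous as the shocks vanish, so the departure from the noiseless policy must become slow. We now measure how slow it is.

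Let income be $\theta+\sigma w_t$. The prior has a continuous density $f$ on $[0,u]$, and $\bar y\ge u$. Write $S=1-F$, and assume that $G(y)=yf(y)/S(y)$ is strictly increasing on $[0,u)$.

In this section the shocks need not be independent. We assume that $(w_t)_{t\in\mathbb Z}$ is stationary and independent of $\theta$, that $\mathbb E|w_0|<\infty$, and that every pair of shocks has a joint density. Profit is still given by (1), now with

$$
P_t=\mathbb E\,S\Big(\max_{i\le t}(y_i-\sigma w_i)\Big). \tag{7}
$$

Let $d^*$ maximize $s(d)(\rho-d)/(1-\rho s(d))$ over feasible rates, and put $\rho^*=\rho s(d^*)$. The noiseless ceiling $\bar x\in(0,u)$ is defined by

$$
G(\bar x)=\frac{\rho-d^*}{\rho\,(1-s(d^*)d^*)}.
$$

Suppose that the amount rises by $c\sigma$ per period. By (7), only the hardest test passed so far is binding. Its age is

$$
N_c=\operatorname*{arg\,min}_{n\ge0}\,(w_{-n}+cn).
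$$

Define

$$
Q(c)=\mathbb E\big[(\rho^*)^{N_c}\big],\qquad c(y)=\inf\Big\{c>0:\ Q(c)>\frac{G(\bar x)}{G(y)}\Big\},\quad \bar x<y<u. \tag{8}
$$

The function $Q$ rises from $0$ to $1$, so $c(y)$ is positive, finite and nonincreasing.

**Theorem 4 (Speed of learning).** *Let the rate be exogenous, or endogenous with nonincreasing elasticity. For each $\sigma>0$ choose any optimal policy, and let $T_\sigma(x)=\min\{t:y_t\ge x\}$. For every $x\in(\bar x,u)$,*

$$
\lim_{\sigma\downarrow0}\ \sigma\,T_\sigma(x)=\int_{\bar x}^{x}\frac{dy}{c(y)}.
$$

The policy therefore has two time scales. It reaches the noiseless ceiling in $o(1/\sigma)$ periods. It then climbs at an average of $\sigma c(y)$ per period. The theorem includes constant elasticity, the canonical setting for GE.

To interpret (8), consider a small increase in today's amount. It earns extra interest at once. It costs the lender a borrower only in periods in which today's test is the binding one. This multiplies the noiseless marginal cost by $Q(c)$. The noiseless condition $G(y)=G(\bar x)$ thus becomes

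$$
G(y)\,Q(c)=G(\bar x),
$$

which determines a speed rather than a level.

If the $-w_t$ are i.i.d. standard Gumbel variables, then $\Pr(N_c=n)=(1-e^{-c})e^{-cn}$. The speed then has the closed form

$$
c(y)=\log\frac{G(y)-\rho^*G(\bar x)}{G(y)-G(\bar x)}.
$$

## 6. Concluding Remarks

With one decision variable and regular noise, gradualism follows from a property of the full-information problem and requires nothing of the prior. The lending ceiling and the grand experiment are more fragile. Under an atomless prior, arbitrarily small shocks eliminate both. Theorem 4 reconciles this with the noiseless theory: the ceiling is a good description over short horizons and fails over horizons of order $1/\sigma$.

Several questions remain open. We have not given a polynomial-time algorithm for the optimal amounts at a fixed noise level. Assumption 2 is shown to be necessary only for additive shocks. Theorem 4 does not cover increasing elasticity, and we have not considered borrowers who default strategically.

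# E-Companion

## A. Proofs

Let $v_t(\theta)$ be the value of a policy from period $t$ onward against type $\theta$. Let

$$
m_t=\rho^t\prod_{i<t}s(d_i)p(y_i,\cdot)\,F
$$

be the discounted measure of surviving types. Then $F_t$ is $m_t$ normalized, and $V_t=\int v_t\,dF_t$.

### A.1 Proof of Lemma 1

Put $\pi_j(\theta)=s(d_j)y_j(\rho p(y_j,\theta)-d_j)$ and

$$
W_t=\int v_t\,dm_t=\sum_{j\ge t}\int\pi_j\,dm_j.
$$

The lender can always offer $y=0$ forever, so $W_t\ge0$.

Let $g\ge0$ be bounded and nondecreasing, and let $\mathbb E_j$ denote expectation under $F_j$. Both $\pi_j$ and $p(y_j,\cdot)$ are nondecreasing. Chebyshev's association inequality therefore gives

$$
\int g\pi_j\,dm_j\ge\mathbb E_j[g]\,(W_j-W_{j+1}),\qquad \mathbb E_{j+1}[g]\ge\mathbb E_j[g].
$$

Summation by parts over the periods reached yields $\int gv_t\,dm_t\ge\mathbb E_t[g]\,W_t$.

Suppose that $V_t>0$. Then $s(d_t)>0$ and $V_t\le\bar p_t\bar y/(1-\rho)$, so period $t+1$ is reached. Taking $g=p(y_t,\cdot)$ gives $\mathbb E_{t+1}[v_t]\ge V_t$. In period $t+1$ the lender could restart the policy it began in period $t$, so $V_{t+1}\ge V_t$. Induction proves the lemma, with $\bar p_t\ge(1-\rho)V_0/\bar y$. ∎

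### A.2 Proof of Lemma 2

If $p_a=0$, then $C=-\ell_a(1-\rho p_b)+\ell_b(1-p_b)-r_bp_b\le0$.

If $p_a>0$, then $C=p_ap_b(A_ak_b-A_bk_a)$, and

$$
A_ak_b-A_bk_a=k_b\big[(r_a-r_b)-(\ell_a-\ell_b)(q_a-1)\big]-(q_a-q_b)\big[r_b+(1-\rho)\ell_b\big].
$$

Put $\delta=a-b$ and take derivatives at $b$. We have $r_a-r_b\le\delta r'$, $\ell_a-\ell_b\ge\delta\ell'$ and $q_a-q_b\ge\delta q'\ge0$. By (4), the display is at most $\delta M(b)$.

Suppose that $M(b)\le0$. Then $q_a>1$, since otherwise $M(b)=r'k_b>0$. By Assumption 1, $q$ is not affine on $[b,a]$, so $q_a-q_b>\delta q'$. If $b>0$, the bound is strict because $r_b>0$. If $b=0$, then $M(0)\le0$ forces $\ell'(0)>0$, and the bound is strict because $q_a>q_b$. ∎

### A.3 Proof of Lemma 3

Where $p=0$, the function $R=-\ell$ is nonincreasing. This settles the case $p(0,\theta)=0$, so assume that $p(0,\theta)>0$.

The function $A$ is concave, because $\ell\cdot(q-1)$ is a product of nonnegative, nondecreasing, convex functions. Hence $I=\{p>0,\ A\ge0\}$ is an interval, and it contains $0$ and $y^*$. For $\lambda\ge0$ the function $A-\lambda k$ is concave, so $R$ is quasiconcave on $I$.

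If $b<y^*$, then $A-R(b)k$ vanishes at $b$ and is positive at $y^*$. Its right derivative at $b$, which is $M(b)/k(b)$, is therefore positive.

Where $A<0$, we have $r'\le r/y<\ell(q-1)/y\le\ell'(q-1)$, so $M<0$ by (4). Thus the continuous function $R$ is nonincreasing beyond $y^*$, and $M\le0$ there. Lemma 2 makes the decrease strict while $p>0$. ∎

### A.4 Proof of Lemma 4

Evaluate at $b$ unless otherwise indicated.

If $y^*(\theta)\le b$, then $v\le R(b)$, $M\le0$ and $k\ge\bar k$. Hence $A'-q'v\ge M/k\ge M/\bar k$.

If $y^*(\theta)>b$, let a star denote evaluation at $y^*(\theta)$. We have $A\ge0$ and $M>0$, so $A'>0$. Convexity of $q$ and concavity of $A$ give

$$
k^*(A'-q'R^*)-M=A'(q^*-q)-q'(A^*-A)\ge A'q'(y^*-b)-q'A'(y^*-b)=0.
$$

Since $v\le R^*$, it follows that $A'-q'v\ge M/k^*>0$.

Any type $\theta'$ in the set defining $\bar k$ has $y^*(\theta')\le b<y^*(\theta)$. Assumption 2 gives $k^*\le k(y^*(\theta'),\theta')\le k(b,\theta')$. Hence $k^*\le\bar k$, which proves (5). ∎

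### A.5 Proof of Theorem 1

We have

$$
v_t=\sum_{j\ge t}\Big[(1-\rho p(y_j))\prod_{t\le i<j}\rho p(y_i)\Big]R(y_j). \tag{9}
$$

The weights in brackets are nonnegative and sum to one. Where $p>0$,

$$
\frac{\partial}{\partial y_t}\big[p\,(A+\rho v_{t+1})\big]=p\,(A'-q'v_t). \tag{10}
$$

The Lipschitz assumption justifies differentiating under the integrals below.

*Step 1.* Suppose that period $t+1$ is reached, that $y_t=a>b=y_{t+1}$, and that $y_j\ge b$ for all $j>t$. We show that the policy can be improved by changing only $y_t$ and $y_{t+1}$.

Suppose that it cannot. Raising $y_{t+1}$ is then unprofitable, so by (10),

$$
\int_{p_a>0}p_ap_b\,(A'-q'v_{t+1})\,dm_t\le0.
$$

By (9), Lemma 4 applies with $v=v_{t+1}$. The integrand is positive when $y^*(\theta)>b$. Hence the types with $p_a>0$ and $y^*(\theta)\le b$ have positive $m_t$-measure, and $\bar k<\infty$. Inequality (5) now gives

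$$
\int_{p_a>0}p_ap_b\,M(b)\,dm_t\le0.
$$

Interchanging $a$ and $b$ is also unprofitable, so $\int C\,dm_t\ge0$. By Lemmas 2 and 3, however,

$$
\int C\,dm_t<(a-b)\int_{p_a>0}p_ap_b\,M(b)\,dm_t\le0,
$$

a contradiction.

*Step 2: a nondecreasing optimal policy exists for every prior.* Maximize profit over the policies that equal $\bar y$ from period $n$ onward. In a maximizer, set the amounts in unreached periods to $\bar y$. If this sequence had a decrease, its last decrease would contradict Step 1. So it is nondecreasing. As $n\to\infty$, the constrained values converge to the optimal value. Any limit of these sequences is nondecreasing and optimal.

*Step 3: part (a).* Suppose that an optimal policy has $y_t>y_{t+1}$, with period $t+1$ reached. Then period $t+2$ is reached as well. Replace the policy from period $t+2$ onward by a nondecreasing optimal policy for $F_{t+2}$. The new policy is optimal, and its last decrease starts in period $t$ or $t+1$. This contradicts Step 1.

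*Step 4: part (b).* By (a), we may take $y_j\ge b$ for all $j>t$. Evaluate at $b$, and integrate over $\{p>0\}$. A type with $p=0$ has $p'=0$, so the first-order conditions for $y_t$ and $y_{t+1}$ are

$$
\int p\,(A'-q'v_t)\,dm_t=\ell'(b)\,m_t\{p=0\},\qquad\int p^2(A'-q'v_{t+1})\,dm_t=0.
$$

Subtract $\rho$ times the second from the first, and use $v_t=p(A+\rho v_{t+1})$. This gives $\int p^2M\,dm_t\ge0$. As in Step 1, $\bar k<\infty$. By Lemma 4, (5) must hold with equality almost everywhere, and $\int p^2M\,dm_t=0$.

Consider a type with $y^*>b$. If $q'>0$, then (5) is strict, because $v_{t+1}<R^*$ by (9). If $q'=0$, then $q=1$ by Assumption 1, and equality in (5) requires $\bar k=1-\rho$.

Suppose that $\bar k=1-\rho$. Almost every type with $y^*\le b$ has $q'>0$, and hence $q>1$ by differentiability. Such a type has $k>\bar k$, so equality in (5) forces $M=0$. A positive mass of types with $y^*>b$ would then give $\int p^2M\,dm_t>0$, which is impossible.

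Therefore $y^*\le b$ almost everywhere, and so $M=0$ almost everywhere. For such a type $R(b)\ge0$, by the proof of Lemma 3. The concave function $A-R(b)k$ vanishes at $b$ and has zero derivative there, so $b$ maximizes $R$. By Lemma 3, $b=y^*$. ∎

### A.6 Proof of Theorem 2

(a) We have $R(y,\theta)=\theta R(y/\theta,1)$. Hence $y^*(\theta)=\min\{\bar y,\zeta\theta\}$ for a constant $\zeta\in[0,\infty]$. If $y^*(\theta)<y^*(\theta')$, then $y^*(\theta')/\theta'\le\zeta=y^*(\theta)/\theta$. This is Assumption 2.

(b) Assume (i), and let $b=y^*(\theta)<y^*(\theta')$, so that $\theta<\theta'$. If Assumption 2 failed for this pair, then $b'=b+\theta'-\theta$ would be below $y^*(\theta')$. Thus $M(b',\theta')>0$. The values of $q$ and $q'$ are the same at $(b,\theta)$ and $(b',\theta')$. By (6), $M(b,\theta)\ge M(b',\theta')>0$, contrary to Lemma 3. So Assumption 2 holds, and Theorem 1 gives (ii). Clearly (ii) implies (iii).

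Suppose that (i) fails. Choose $\theta_L<\theta_H$ and $b$ with $y^*(\theta_H)<b<y^*(\theta_L)$. Both types have positive full-information value. Give $\theta_H$ prior probability $\eta>0$. As $\eta\to0$, the optimal first amounts converge to $y^*(\theta_L)$. Fix $\eta$ so small that the optimal profit is positive and every optimal policy has $y_0>b$.

Assume that some optimal policy is nondecreasing. By Lemma 1, all its amounts lie in a compact set on which $y\ge b$ and $p(y,\theta_H)>0$. On this set $p(y,\theta_L)<1$, since otherwise $y^*(\theta_H)\ge y$. By (3), the ratio $p(y,\theta_L)/p(y,\theta_H)$ is bounded away from one. The posterior therefore converges to $\theta_H$.

By (9) and Lemma 3,

$$
\limsup_t V_t\le R(b,\theta_H)<R(y^*(\theta_H),\theta_H).
$$

Switching to the constant amount $y^*(\theta_H)$ in a late period is then an improvement. So (iii) fails. ∎

### A.7 Proof of Theorem 3

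(a) The posteriors increase stochastically. They converge weakly to some $F_\infty$ whose support contains $u$. Take any sequence of periods along which the continuation policies converge. The limit policy is optimal for $F_\infty$, and its value is positive by Lemma 1. It suffices to show that $F_\infty$ is the point mass at $u$.

Suppose instead that $\theta_0=\min\operatorname{supp}F_\infty<u$. Let $y$ be any limit point of $(y_t)$. Since $\bar p_t$ is bounded away from zero, we may pass to the limit in Bayes' rule. This shows that $p(y,\cdot)$ is a positive constant on $\operatorname{supp}F_\infty$. By (3), $p(y,\theta_0)=1$. Thus the limit policy is riskless under $F_\infty$.

The largest amount that a type repays with certainty is strictly increasing in the type. In the multiplicative case this uses the fact that some limit point $y$ is positive. Hence, for $\theta_1\in(\theta_0,u)$, all types in $[\theta_1,u]$ repay with certainty from some period onward. These types have positive posterior mass in every period, so $\inf_tP_t>0$. It follows that $F_\infty\le F/\inf_tP_t$, and $F_\infty$ is atomless.

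Let $(y,d)$ be the first contract of the limit policy. It leaves the belief unchanged, so the optimal value $V>0$ satisfies $V=s(d)[(\rho-d)y+\rho V]$. Hence $s(d)>0$ and $d<\rho$. Also $y<\bar y$, because $p(\bar y,u)<1$.

Raise this one amount by $\eta$. The gain is

$$
s(d)(\rho-d)\eta-O\Big(\int(1-p(y+\eta,\theta))\,dF_\infty\Big).
$$

The integrand is $O(\eta)$ uniformly, and for each $\theta>\theta_0$ it vanishes for small $\eta$. The integral is therefore $o(\eta)$, which contradicts optimality.

(b) If the product were positive for some $\theta<u$, it would be at least as large for all higher types. Then $\inf_tP_t>0$ and $F_\infty$ would be atomless, contrary to (a).

(c) Suppose that $(y_t,d_t)=(y,d)$ for all $t\ge T$. Positive value requires $y>0$ and $0<d<\rho$. Optimality of $d_t$ gives $V_t=y\varphi(z_t)$ and $d=\hat d(z_t)$, where $z_t=\rho\bar p_t(1+V_{t+1}/y)$. By (2), $z_t$ is constant for $t\ge T$, and hence so is $V_t$.

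But $V_t=\int R(y,d,\theta)\,dF_t$ converges to $R(y,d,u)$, and $R$ is strictly increasing in $p$. Therefore $p(y,\theta)=p(y,u)$ for $F_T$-almost every $\theta$. This gives $F_t=F_T$ for all $t\ge T$. Since $F_T$ is atomless, this contradicts (a). ∎

### A.8 Proof of Proposition 1

Fix a type $\theta_H$, and take $\bar y$ with $p(\bar y,\theta_H)=0$. Let $R^*>0$ be its full-information value. Let $K\subset(0,\bar y)$ be the compact set of its full-information amounts, and put $\hat y=\max K$. Choose $\theta_L>0$ so small that $p(y,\theta_L)=0$ for $y\ge\frac12\min K$. Give $\theta_H$ probability $\eta<1$.

As $\eta\to1$, the optimal first amounts approach $K$. The low type then defaults at once, and all later amounts lie in $K$. Thus $y_0$ maximizes, near $K$, the function

$$
J_\eta(y)=y\,\varphi(\eta z(y)),\qquad z(y)=\rho\,p(y,\theta_H)(1+R^*/y).
$$

We have $J_1\le R^*$ with equality on $K$, so $J_1'(\hat y)=0$. Near $K$ the optimal rates are interior and $z'<0$. By (2),

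$$
\frac{d}{dz}\log\frac{\varphi(\eta z)}{\varphi(z)}=\frac{\xi(\hat d(\eta z))-\xi(\hat d(z))}{z}<0.
$$

Hence $J_\eta(y)<J_\eta(\hat y)$ for all $y<\hat y$ near $K$, and $J_\eta'(\hat y)>0$. Therefore $y_0>\hat y\ge y_t$ for all $t\ge1$. ∎

### A.9 Proof of Theorem 4

We first verify the stated properties of $Q$. Since $\mathbb E|w_0|<\infty$, we have $w_{-n}/n\to0$ almost surely, so $N_c$ is finite. It is almost surely unique because ties have probability zero. It is nonincreasing in $c$ and equals zero for large $c$. Thus $Q$ is nondecreasing, with $Q(\infty)=1$. Next,

$$
\Pr(w_j\ge w_0\text{ for all }j<0)=0. \tag{11}
$$

Indeed, $\inf_{j<t}w_j$ is monotone in $t$ and its law does not depend on $t$, so almost surely it does not depend on $t$. On the event in (11), $w_0$ equals this infimum. If the event had positive probability, Poincaré recurrence would make it occur at two dates and produce a tie.

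As $c\downarrow0$, the event $\{w_{-n}\le w_{-j}+c(j-n)\text{ for all }j>n\}$ decreases to a shift of the event in (11). It contains $\{N_c=n\}$. Hence $Q(0+)=0$.

The *noiseless problem at state* $x\in[0,u)$ is the problem with $\sigma=0$ and with $F$ conditioned on $\theta\ge x$. The part of the next lemma that concerns $x\ge\bar x$ is due to Mendelson and Zhu. We include a proof for completeness.

**Lemma A.1.** *The noiseless value $V(x)$ is positive. If $x\ge\bar x$, the unique optimal policy is $(x,d^*)$ forever. If $x<\bar x$, every optimal first amount lies in $(x,\bar x]$.*

*Proof.* Put $\kappa=s(d^*)(\rho-d^*)/(1-\rho^*)$ and $z^*=\rho(1+\kappa)$. Then $\kappa=\varphi(z^*)$, $d^*=\hat d(z^*)$ and $G(\bar x)=1-d^*/z^*$.

An amount $y\in[x,u)$ followed by the continuation value $\kappa y$ is worth at best

$$
h_x(y)=y\,\varphi(z),\qquad z=z^*S(y)/S(x)\le z^*.
$$

Where $h_x>0$, its logarithmic derivative is $[1-G(y)z/(z-\hat d(z))]/y$. In both regimes $z/(z-\hat d(z))\ge z^*/(z^*-d^*)=1/G(\bar x)$; for endogenous rates this follows from (2). Hence $h_x$ is strictly decreasing on $[\max\{x,\bar x\},u)$ wherever it is positive. Amounts $y\ge u$ yield no positive profit.

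Let $x\ge\bar x$. We have $h_x(x)=\kappa x$. An amount $y\le x$ followed by $\kappa x$ is worth $s(d)[(\rho-d)y+\rho\kappa x]\le\kappa x$, with equality only at $(x,d^*)$. So $V(x)=\kappa x$ solves the Bellman equation on $[\bar x,u)$, with a unique maximizer.

Let $x<\bar x$. For $y\ge x$, the constant contract $(y,d^*)$ is worth $ys(d^*)(z^*S(y)/S(x)-d^*)$. This equals $\kappa x$ at $y=x$, and its derivative there is $s(d^*)z^*(G(\bar x)-G(x))>0$. Thus $V(x)>\kappa x$.

An optimal first amount $y\le x$ would give $V(x)=s(d)[(\rho-d)y+\rho V(x)]$, and hence $V(x)\le\kappa x$. An amount above $\bar x$ is excluded by the monotonicity of $h_x$. ∎

For an optimal policy with shocks and a period $t$, put $\Delta_j=(y_{t+j}-y_t)/\sigma$. Define

$$
B_n=\{w_{t+j}-\Delta_j>w_t\ \text{ for all }-t\le j\le n,\ j\ne0\},\qquad Q_t=\sum_{n\ge0}(\rho^*)^n\Pr(B_n).
$$

The event $B_n$ says that the test in period $t$ is binding in period $t+n$.

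**Lemma A.2.** *Let $\sigma\to0$ along a sequence, and choose periods $t=t(\sigma)$ with $\sigma t$ bounded. Suppose that $\max\{0,y_0,\dots,y_{t-1}\}\to x_0<u$ and $y_t\to y$. Then either $x_0<y\le\bar x$, or $y=x_0\ge\bar x$. In the second case, $y_{t+n}\to y$ for each $n\geq 0$, and*

$$
Q_t\to G(\bar x)/G(y). \tag{12}
$$

*Proof.* For fixed $n$ and $\epsilon>0$,

$$
\Pr\Big(\sigma\max_{0\le i\le t+n}|w_i|>\epsilon\Big)\le(t+n+1)\Pr(|w_0|>\epsilon/\sigma)\to0.
$$

By (7), the continuation objective in period $t$ therefore converges, uniformly over continuation policies, to the noiseless objective at $x_0$. The same estimate shows that the optimal continuation values in all periods up to $t$ are positive for small $\sigma$. Hence period $t$ is reached.

Every limit of the continuation policies is thus optimal at $x_0$. Lemma A.1 gives the two cases. In the second, it also gives $(y_{t+n},d_{t+n})\to(y,d^*)$ for each $n$.

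In that case $y_t$ is interior. Differentiate (1) with respect to $y_t$, using (7), and write $s_i=s(d_i)$. This gives

$$
\rho P_t-d_tP_{t-1}=\rho\sum_{n\ge0}\Big(\prod_{j=1}^n\rho s_{t+j}\Big)\big(y_{t+n}-s_{t+n+1}d_{t+n+1}y_{t+n+1}\big)\,\mathbb E\big[f(y_t-\sigma w_t)\mathbf 1_{B_n}\big].
$$

The left side tends to $(\rho-d^*)S(y)$. The density $f$ is bounded and continuous at $y$, so the right side is $\rho(1-s(d^*)d^*)\,yf(y)\,Q_t+o(1)$. This proves (12). ∎

By stationarity, for $c>0$,

$$
\Pr(w_j-jc>w_0\text{ for all }j\le n,\ j\ne0)=\Pr(N_c=n). \tag{13}
$$

The same holds with weak inequalities. In the two steps below we shift period $t$ to $0$ when computing probabilities, and we pass to subsequences so that the limits in Lemma A.2 exist.

*Step 1: the lender is no faster than claimed.* Let $\psi$ be continuous, zero outside $(\bar x,x)$, and such that $0<\psi<1/c$ on $(\bar x,x)$. Put $\Psi(y)=\int_0^y\psi$. We claim that

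$$
\limsup_{\sigma\to0}\ \max_{t\ge0}\,[\Psi(y_t)-\sigma t]\le0. \tag{14}
$$

Otherwise, choose maximizing periods $t$ along a sequence on which the maximum is bounded away from zero. Then $\sigma t\le\Psi(x)$ and $y>\bar x$. Maximality gives

$$
\Psi(y_{t+j})-\Psi(y_t)\le\sigma j\qquad(j\ge-t). \tag{15}
$$

For $j<0$ this implies $y_{t+j}<x$. Hence $x_0\le x$, and the second case of Lemma A.2 applies, with $y\in(\bar x,x]$.

Put $c'=1/\psi(y)\in(c(y),\infty]$. Inequality (15) has three consequences:

- $\Delta_j\le-|j|/\max\psi$ for all $j<0$;
- $\limsup\Delta_j\le jc'$ for each fixed $j<0$;
- if $c'<\infty$, the same limit bound holds for each fixed $j>0$, because $y_{t+j}\to y$.

By the first bound, almost surely only finitely many past indices can violate the inequalities that define $B_n$, and this finite set does not depend on $\sigma$. If $c'<\infty$, Fatou's lemma and (13) give $\liminf\Pr(B_n)\ge\Pr(N_{c'}=n)$. If $c'=\infty$, they give $\Pr(B_0)\to1$. In either case,

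$$
\liminf Q_t\ge Q(c')>G(\bar x)/G(y),
$$

contrary to (12). This proves (14), and hence $\liminf\sigma T_\sigma(x)\ge\Psi(x)$.

The function $1/c$ is positive and monotone. We can therefore choose $\psi$ so that $\Psi(x)$ is arbitrarily close to $\int_{\bar x}^xdy/c(y)$.

*Step 2: the lender is no slower than claimed.* Fix $L>\int_{\bar x}^xdy/c(y)$, and suppose that $\sigma T_\sigma(x)>L$ along a sequence $\sigma\to0$.

Since $c$ is positive and nonincreasing, there are $\eta\in(0,u-x)$ and a continuous nonincreasing function $\gamma:\mathbb R\to(0,\infty)$ with

$$
\gamma(y)<c(y+\eta)\ \text{ on }[\bar x,x],\qquad\int_{-\eta}^{x+\eta}\frac{dy}{\gamma(y)}<L.
$$

To obtain $\gamma$, approximate $c$ from below to the right of $\bar x$, and make $\gamma$ very large to the left of $\bar x$.

Choose a continuously differentiable function $Z$ on $[0,L]$ with

$$
Z'\le\gamma(Z),\qquad Z(0)<0,\qquad Z(L)<0,\qquad\max Z>x.
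$$

For instance, follow $Z'=\gamma(Z)$ from $-\eta$ to $x+\eta$ and then turn sharply downward.

Let $t$ minimize $y_t-Z(\sigma t)$ over $0\le t\le L/\sigma$. All amounts in this window lie in $[0,x)$, so the minimum is negative and bounded away from zero. Hence $\sigma t\to\tau\in(0,L)$, with $y<Z(\tau)$ and $x_0\le x$. Put

$$
c'=Z'(\tau)\le\gamma(Z(\tau))\le\gamma(y).
$$

Minimality gives $\liminf\Delta_j\ge jc'$ for each fixed $j$. Taking $j=-1$ shows that $x_0\ge y$. So the second case of Lemma A.2 applies, with $y\in[\bar x,x]$.

By the reverse Fatou lemma,

$$
\limsup\Pr(B_n)\le\Pr(w_j-jc'\ge w_0\text{ for all }j\le n).
$$

The right side is $\Pr(N_{c'}=n)$ if $c'>0$, by (13). It is zero if $c'\le0$, by (11). In either case,

$$
\limsup Q_t\le Q(\gamma(y))\le\frac{G(\bar x)}{G(y+\eta)}<\frac{G(\bar x)}{G(y)},
$$

contrary to (12). Hence $\limsup\sigma T_\sigma(x)\le L$. Together with Step 1, this proves the theorem. ∎
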